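# The minimum of the eigenstate distribution fluctuation is a van Hove resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the eigenstate distribution fluctuation of a Mott state quenched into the Aubry-André Bose-Hubbard chain, when the potential $W$ is much larger than the hopping $J$. The minimum of this fluctuation has been proposed as a marker of the thermal to many-body localized transition. We prove that it lies at the interaction strength $U=2W|\sin\pi\beta|-\sqrt{8/3}\,J+o(J)$, where $\beta$ is the wavenumber of the potential, and we obtain its depth and line shape. The result holds at infinite time for every fixed chain length. For the subsystem Loschmidt echo it holds uniformly in the length, up to times given by any power of $W/J$. The system is nonthermal on both sides of the minimum. The single-site entropy departs from its canonical value at $U=2W$ instead, and the two points separate when $\beta$ is changed.

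---

Quantum gas microscopes can follow a closed many-body system from a known initial state and test whether it thermalizes. They have been used to observe many-body localized (MBL) behavior of bosons in a quasiperiodic lattice [1], and to measure Loschmidt echoes of subsystems [2]. Locating the transition between the two behaviors remains difficult [3–5], so a simple and reliable marker would be valuable.

A natural candidate comes from the weights $p_m=|\langle\psi_m|\psi_0\rangle|^2$ of the initial state on the $d$ energy eigenstates. Their fluctuation is $\Delta P^2=\sum_m p_m^2-1/d$, and for a nondegenerate spectrum $\sum_m p_m^2$ is the long-time average of the Loschmidt echo. Xu and Li [6] computed $\Delta P^2$ for eight bosons on eight sites. They found a minimum near the point where the single-site entropy leaves its thermal value, and concluded that the MBL transition is always tied to this minimum.

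Existing rigorous results do not decide this question. Bounds on $\sum_m p_m^2$ are polynomial in the size for a fixed product state [7] and exponential for random product states [8,9], but they do not locate a minimum. Localization has been proved for certain random spin chains [10], and very slow dynamics for wider classes of models [11–14]. Closest to our work, Guarrera *et al.* [15] and Doggen and Mirlin [16] pointed out that nearest-neighbor differences of the Aubry-André potential have a van Hove peak at the edge of their distribution. They used it to interpret excitation spectra and imbalance decay. The resonance between the interaction and a potential difference is familiar from tilted Mott insulators [17]. We show that these two facts fix the minimum exactly, with the many-body corrections under control.

In this letter we consider the model of Refs. [1,6], an open chain of $L$ sites with

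$$
H=-J\sum_{j}(a_j^\dagger a_{j+1}+{\rm H.c.})+\frac U2\sum_j n_j(n_j-1)+\sum_j h_jn_j ,
\tag{1}
$$

where $h_j=W\cos(2\pi\beta j+\phi)$ and $U\ge0$. The initial state is $\psi_0=|1,\dots,1\rangle$, and occupations are not truncated. We write $\mathbb E$ for the average over uniform $\phi$, and $\epsilon=J/W$.

We assume that $\omega=e^{2\pi i\beta}$ is transcendental. This excludes only countably many $\beta$. By the Gelfond-Schneider theorem [18] it holds for every algebraic irrational $\beta$, including the golden mean used in Ref. [6].

For an interval $I$, the subsystem echo $\mathcal L_I(t)$ is the probability that every site of $I$ holds exactly one atom [2]. For the whole chain it is the Loschmidt echo $\mathcal L(t)$. A bar denotes the average over a time window $[t_0,t_0+T]$. We call the window *admissible* if $t_0\ge0$, $JT\ge1$ and $J(t_0+T)\le\epsilon^{-K}$, where $K\geq1$ is an arbitrary fixed integer.

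Let $b_I$ be the number of bonds with at least one end in $I$, and define

$$
A=2W|\sin\pi\beta|,\qquad \gamma=2\sqrt2J,\qquad
F=\gamma\,{\rm Re}\,\big[A^2-(U+i\gamma)^2\big]^{-1/2}.
\tag{2}
$$

**Theorem 1.** *Fix $\beta$, $K$ and a length $\ell$. There is $\sigma>0$ such that the following hold as $\epsilon\to0$, uniformly in $U\ge0$.*

*(a) For $2\le L\le\ell$ and any choice of eigenbasis,*

$$
\mathbb E\,\Delta P^2=1-\frac1d-(L-1)F+O(\epsilon^{1/2+\sigma}).
\tag{3}
$$

*(b) Uniformly over all $L$, all intervals $I$ of at most $\ell$ sites and all admissible windows,*

$$
\mathbb E\,\overline{\mathcal L_I}=1-b_IF\,\big[1+O(1/JT)\big]+O(\epsilon^{1/2+\sigma}).
\tag{4}
$$

To find the minimum, put $s=(A-U)/\gamma$. Then $|F|\le\sqrt{\gamma/A}\,(1+s^2)^{-1/4}$, and uniformly in $U$,

$$
F=\sqrt{\frac{\gamma}{2A}}\,\Big[{\rm Re}\,(s-i)^{-1/2}+o(1)\Big].
$$

With $s=\cot\alpha$ and $0<\alpha<\pi$, the line shape equals $\sqrt{\sin\alpha}\,\cos(\alpha/2)$. Its only maximum is at $\alpha=\pi/3$. Hence the global minimum of (3), and of (4) when $JT\to\infty$, has position and depth per bond

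$$
\boxed{\;U_{\min}=2W|\sin\pi\beta|-\sqrt{\tfrac83}\,J+o(J),\qquad
F_{\max}\simeq\Big(\frac{3\sqrt6\,J}{8A}\Big)^{1/2}.\;}
\tag{5}
$$

For the golden mean, $U_{\min}\simeq1.864W-1.633J$ and $F_{\max}\simeq0.702\sqrt{J/W}$.

The same relation gives the minimum of (3) when $W$ is scanned at fixed $U\gg J$. For $W\ge U/4$ the theorem applies. For $W<U/4$ the Mott state is gapped by at least $U/2$ at $J=0$, so $1-\sum_mp_m^2=O(J^2/U^2)$.

The dip is shallow in a short chain, but in a long chain it becomes complete.

**Theorem 2.** *Let $\beta$ be the golden mean, let $\epsilon\to0$, and use admissible windows.*

*(a) If $U=A$ and $L\sqrt\epsilon\to\infty$, then $\mathbb E\,\overline{\mathcal L}\to0$ and $\mathbb E\,\Delta P^2\to0$.*

*(b) There is $\sigma'>0$ such that, if $L\le\epsilon^{-1/2-\sigma'}$ and $U/W$ is fixed with $U\ne A$, then $\mathbb E\,\overline{\mathcal L}\to1$.*

We next compare with the entropy diagnostic. Let $S(t)$ be the single-site entropy averaged over sites and $\phi$. Let $S_{\rm th}$ be the same average in the $L$-particle Gibbs state with the energy of $\psi_0$.

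**Theorem 3.** *For every $U\geq0$, $S(t)=O(\sqrt\epsilon\,|\ln\epsilon|)$. This holds uniformly in $L$ for $Jt\le\epsilon^{-K}$, and at all times if $L$ is fixed. For fixed $U/W>2$, $S_{\rm th}=O(\epsilon^2|\ln\epsilon|)$ uniformly in $L$. For $U/W<2$ and any $J>0$,*

$$
\liminf_{L\to\infty}S_{\rm th}\ \ge\ \frac{\ln2}{\pi}\arccos\frac{U}{2W}.
\tag{6}
$$

In a long chain at strong potential, the deviation $S_{\rm th}-S$ thus sets in at $U=2W$, whatever $\beta$ is. The minimum (5) lies strictly inside the nonthermal region, so it does not mark a transition.

Reference [6] used a mixture of 11 eigenstates as its thermal benchmark. By subadditivity, the entropy of such a mixture averaged over all sites is at least $(\ln11)/L$. With that benchmark, a chain of fixed length is nonthermal for every $U$ as $\epsilon\to0$, and the conclusion is the same.

We now turn to the proofs. Set $W=1$ and subtract the energy of $\psi_0$, so that $H=H_0+\epsilon V$ with $H_0$ diagonal, $H_0\psi_0=0$ and $V=\sum_jV_j$ the hopping. The energy difference under $H_0$ of two distinct configurations $x,x'$ is

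$$
qU+{\rm Re}(e^{i\phi}z),\qquad q\in\mathbb Z,\qquad z=\sum_j(x_j-x_j')\,\omega^j .
\tag{7}
$$

Here $z\neq0$ because $\omega$ is transcendental.

On bond $j$, which joins sites $j$ and $j+1$, we have $h_j-h_{j+1}=A\cos\theta_j$ with $\theta_j=2\pi\beta j+\phi+{\rm const}$. A hop across this bond takes $\psi_0$ to one of two doublon-hole states $y_j^\pm$. Their energies are $\Delta_j^\pm=U\mp A\cos\theta_j$, and the matrix element is $-\gamma/2$. Define

$$
f(\Delta)=\frac{\gamma^2}{2(\gamma^2+\Delta^2)},\qquad f_j=f(\Delta_j^+)+f(\Delta_j^-).
$$

The integral $\mathbb E\,(\zeta-A\cos\theta_j)^{-1}=(\zeta^2-A^2)^{-1/2}$ at $\zeta=U+i\gamma$ gives $\mathbb Ef_j=F$.

The first difficulty is that higher-order resonances have van Hove points too, and many of them can coincide at special values of $U$. The following matrix Cartan estimate, of the type developed in Ref. [19], handles all such coincidences at once.

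**Lemma 1.** *Let $M(\phi)={\rm diag}\big(c_x+r_x\cos(\phi+\alpha_x)\big)+\epsilon B$ be an $n\times n$ matrix. Here $c_x,\alpha_x$ are real, $r_x\ge r>0$, and $B$ is a constant Hermitian matrix with $\|B\|\le b$. Let $g(\phi)$ be the smallest modulus of an eigenvalue of $M$. Then for small $\epsilon$ and $0<\eta\le1$,*

$$
\mathbb E\min(1,\eta\epsilon/g)\le C(n,r,b)\,\sqrt\epsilon\;\eta^{1/2n}.
$$

*Proof.* Each diagonal function $c_x+r_x\cos(\phi+\alpha_x)$ has two complex zeros modulo $2\pi$. Factor it into two sines and use $|\sin w|\ge(2/\pi)\,{\rm dist}(w,\pi\mathbb Z)$. Its modulus is then at least $2r/\pi^2$ times the squared distance to its zeros.

For $\xi\ge1$, the event $g\le\xi\epsilon$ forces one of these functions to have modulus at most $(\xi+b)\epsilon$. Hence ${\rm Prob}(g\le\xi\epsilon)\le C\sqrt{\xi\epsilon}$.

Now let $\xi<1$, and define $\kappa$ by $2r\kappa^2/\pi^2=b+1$. Around any real $\phi_0$ there is a circle of radius $\rho\le(4n+2)\kappa\sqrt\epsilon$ that stays at distance at least $\kappa\sqrt\epsilon$ from all these zeros. Indeed, each of the $2n$ zeros excludes an interval of radii of length $2\kappa\sqrt\epsilon$. On this circle $\|M^{-1}\|\le1/\epsilon$.

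The trigonometric polynomial $\det M$ has $2n$ zeros modulo $2\pi$. Multiply $M^{-1}$ by $\prod_k(\phi-\phi_k)$, taken over the zeros inside the circle. The product is analytic, so the maximum principle gives

$$
\|M(\phi_0)^{-1}\|\le\epsilon^{-1}\prod_k\frac{2\rho}{|\phi_0-\phi_k|}.
$$

If $g(\phi_0)\le\xi\epsilon$, some zero of $\det M$ therefore lies within $2\rho\,\xi^{1/2n}$ of $\phi_0$. Hence ${\rm Prob}(g\le\xi\epsilon)\le C\sqrt\epsilon\,\xi^{1/2n}$. Integrating the two bounds in $\int_0^1{\rm Prob}(g<\eta\epsilon/v)\,dv$ proves the claim. ∎

**Lemma 2.** *Fix $L$. There are $\sigma>0$, an error $e(\phi)\ge0$ with $\mathbb Ee=O(\epsilon^{1/2+\sigma})$, and a frequency $\Omega(\phi)\ge\gamma/2$ such that, uniformly in $U$ and $t$,*

$$
\sum_mp_m^2=1-\sum_jf_j+O(e),\qquad
\mathcal L_I(t)=1-2\sin^2\frac{\Omega t}2\sum_{j\ {\rm touching}\ I}f_j+O(e).
\tag{8}
$$

*Proof.* Put $\lambda=\epsilon^{3/4}$ and fix a small angle $\alpha$. We divide the phases into three classes.

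1. All $|\Delta_j^\pm|\ge\lambda$. Here let $\mathcal P={\rm span}\{\psi_0\}$.
2. For some $j$, either $|\Delta_j^+|<\lambda$ and $|\theta_j|<\alpha$, or $|\Delta_j^-|<\lambda$ and $|\theta_j-\pi|<\alpha$. Here let $\mathcal P$ be spanned by $\psi_0$ and the corresponding $y_j^\pm$.
3. All remaining phases. These have $|\Delta_j^\pm|<\lambda$ and $|\sin\theta_j|\ge\sin\alpha$ for some $j$, so their probability is $O(\lambda)$. Here set $e=1$.

In the first two classes, let $\mu$ be the smallest modulus of the energy change in a hop that leaves $\mathcal P$. In class 1, $\mu\ge\lambda$ and ${\rm Prob}(\mu\le v)\le C\sqrt v$.

In class 2, $\mu$ is bounded below by a constant. To see this, take first $U=A$ and $\theta_j\in\{0,\pi\}$. A hop across a bond $k\neq j$ costs $A[q\pm\cos2\pi\beta(k-j)]$ with integer $q$, which is nonzero because $\beta$ is irrational. The only other hop leaving $\mathcal P$ is $\psi_0\to y_j^\mp$, and it costs $2A$. Continuity extends the bound to small $\alpha$ and $\lambda$. It also shows that the resonant pair is unique.

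Let $\mathcal Q=\mathcal P^\perp$. Define an anti-Hermitian $G$ by $G_{xx'}=\epsilon V_{xx'}/(H_0(x)-H_0(x'))$ for configurations connected across $\mathcal P$ and $\mathcal Q$, and zero otherwise. Then $\|G\|=O(\epsilon/\mu)$ and

$$
e^GHe^{-G}=H_{\mathcal P}\oplus H_{\mathcal Q}+O(\epsilon^2/\mu),
$$

where $H_{\mathcal P}$ and $H_{\mathcal Q}$ are the diagonal blocks of $H$.

Let $g$ be the distance between the spectra of the two blocks. When $\mathcal P$ is two-dimensional, its levels are split by at least $\gamma$. Set

$$
e=\min\{1,\ \epsilon/\mu+\epsilon^2/(\mu g)\}.
$$

When $e$ is small, perturbation theory for isolated eigenvalues applies. Each eigenvector of $H_{\mathcal P}$ is within $O(e)$ of a nondegenerate eigenvector of $H$, and the eigenvalue shifts by $O(\epsilon^2/\mu)$. When $e$ is not small, (8) is trivial.

The mean of $\epsilon/\mu$ over the two classes is $O(\epsilon\lambda^{-1/2})=O(\epsilon^{5/8})$. For the other term, $g$ is the smallest modulus of an eigenvalue of $H_{\mathcal Q}\otimes1-1\otimes H_{\mathcal P}$. By (7), this matrix satisfies the hypotheses of Lemma 1 with constants independent of $U$. Since $\epsilon^2/\mu\le\epsilon^{5/4}$, we apply that lemma with $\eta=\epsilon^{1/4}$ to each of the finitely many choices of $\mathcal P$. This gives $\mathbb Ee=O(\epsilon^{1/2+\sigma})$.

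It remains to solve the problem in $\mathcal P$. In class 1, both quantities in (8) equal $1+O(e)$. In class 2, the two-level solution gives $\sum_mp_m^2=1-f(\Delta_j^\pm)+O(e)$. The population of $y_j^\pm$ is $2f(\Delta_j^\pm)\sin^2(\Omega t/2)+O(e)$ at all times, where $\Omega\ge\gamma/2$ is the exact level splitting.

Every other term $f(\Delta_k^\pm)$ in (8) has $|\Delta_k^\pm|\ge\lambda$. These terms have mean $O(\epsilon^2\lambda^{-3/2})=O(\epsilon^{7/8})$, and we absorb them in $e$. ∎

Averaging the first formula in (8) proves Theorem 1(a).

For long chains we cut the system into blocks of bounded length. The method is the finite-order normal form used in studies of asymptotic localization [11–13]. We need a version that holds for every $U$ and $\phi$ and allows unbounded occupations.

**Lemma 3.** *For every $K$ there is $R$ with the following property, for small $\epsilon$, all $U\geq0$, all $\phi$ and $L\le\epsilon^{-K}$. Any $R$ consecutive bonds contain one whose removal changes $\psi(t)$, for all $t\le\epsilon^{-K}$, only by a global phase and a vector of norm $O(\epsilon)$. This remains true if other bonds have already been removed.*

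*Proof.* Put $k=3K$. By compactness of $[0,\infty]$, it suffices to treat $U$ in a neighborhood of an arbitrary $u\in[0,\infty]$.

We first find nonresonant bonds. Consider at most $k$ hops, all within distance $k$ of bond $j$, that change the configuration. By (7), the energy changes by $qU+{\rm Re}(e^{i\theta_j}z)$. Here $z$ belongs to a finite set of nonzero numbers that depends only on $k$ and $\beta$.

Let $Z$ be the set of angles at which one of these expressions vanishes for $U=u$ and some integer $q$. For $u=\infty$ use only $q=0$. The set $Z$ is finite. Put

$$
R=(|Z|+1)(2k+1),\qquad N_0=2R+4k+1 .
$$

Choose $\rho>0$ so that the angles of any $R$ consecutive bonds are more than $2\rho$ apart. Call bond $j$ good if ${\rm dist}(\theta_j,Z)\ge\rho$. At most $|Z|$ of any $R$ consecutive bonds fail to be good. They therefore contain a run $\Lambda$ of $2k+1$ good bonds, whose central bond we call $c$.

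For now restrict all occupations to $n_i\le N_0$, so that $|q|\le kN_0$. For $U$ close enough to $u$, all the energy changes above at a good bond then have modulus at least some $\delta>0$.

Let $Q_j=\sum_{i\le j}(n_i-1)$, which only a hop across bond $j$ can change. We construct $G=\sum_{m=1}^k\epsilon^mG_m$ inductively. The coefficient of $\epsilon^m$ in $e^GHe^{-G}$ is $[G_m,H_0]+X_m$, where $X_m$ is fixed by the earlier steps and $X_1=V$. Let $D_m$ be the part of $X_m$ that conserves every $Q_j$ with $j\in\Lambda$. On the remaining matrix elements set

$$
(G_m)_{xx'}=\frac{(X_m)_{xx'}}{H_0(x)-H_0(x')} .
$$

Because $H_0$ is a sum of on-site terms, induction shows that each term of $X_m$ consists of $m$ hops on a connected set of bonds and is supported on those bonds. A term that changes $Q_j$ contains bond $j$, so every denominator has modulus at least $\delta$. Thus $G$ is supported within distance $k$ of $\Lambda$, and uniformly in $L$,

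$$
\|G\|=O(\epsilon),\qquad e^GHe^{-G}=\tilde H+O(\epsilon^{k+1}),\qquad
\tilde H=H_0+\sum_{m\le k}\epsilon^mD_m .
\tag{9}
$$

In particular, $\psi(t)=e^{-i\tilde Ht}\psi_0+O(\epsilon)$ for $t\le\epsilon^{-K}$.

Removing bond $c$ from $H$ deletes from $\tilde H$ exactly the terms that contain $c$. These terms are supported on sites whose occupations are fixed by the conserved $Q_j$, $j\in\Lambda$. They therefore act as a constant in the sector of $\psi_0$. This proves the lemma for the truncated model.

To remove the truncation, use (9) in the form

$$
\psi(t)=e^{-G}e^{-i\tilde Ht}e^G\psi_0+O(\epsilon^{k+1}t).
$$

Through order $\epsilon^k$, each factor $e^{\pm G}$ changes $Q_c$ by at most $k$. The component of $\psi(t)$ with $|Q_c|>2k$ thus has norm $O(\epsilon^{k+1}(1+t))$.

Every site has such a bond $c$, or an end of the chain, within distance $R$ on each side. So $n_i\le2R+4k<N_0$, except on a component with a norm of the same order. By Duhamel's formula, the truncated and the full evolution differ by

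$$
O\big(L\epsilon^{k+2}t(1+t)\big)=O(\epsilon).
$$

Nothing in the argument requires all hoppings to be present, so it applies also after bonds are removed. ∎

The restriction on $L$ is lifted by the usual combination of a particle moment bound and a light cone [20,21].

**Lemma 4.** *Let $\tau=\epsilon^{-K}$ and $Jt\le\tau$. Consider an observable of norm at most one on an interval $I$ of at most $\tau$ sites. Its expectation changes by $O(\epsilon)$ if the chain is restricted to the sites within distance $C_1\tau^7$ of $I$, for a suitable constant $C_1$.*

*Proof.* Fix a site $i$ and let $Y=1+\sum_jw_jn_j$ with $w_j=e^{-|i-j|/\tau}$. A hop across bond $j$ has amplitude at most $J(n_j+n_{j+1})$. It changes $Y$ by at most $\min(1,\,2w_j/\tau,\,2w_{j+1}/\tau)$. Summing over bonds gives

$$
\Big|\frac d{dt}\langle Y^6\rangle\Big|\le C\,\frac J\tau\,\langle Y^6\rangle .
$$

Initially $Y\le4\tau$, so $\|(n_i+n_{i+1})^3\psi(t)\|=O(\tau^3)$.

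On the bonds within distance $r=C_1\tau^7$ of $I$, switch off the hopping whenever $n_j+n_{j+1}>\tau^6$. By Duhamel's formula the state changes by $O(r\tau\cdot\tau^3/\tau^{12})=O(1/\tau)$.

The modified couplings have norm at most $J\tau^6$. For nearest-neighbor couplings of norm at most $v$ and arbitrary on-site terms, the Lieb-Robinson bound [22] limits commutators at distance $r$ to $C|I|e^{Cvt-r}$ times the operator norms. For large $C_1$, removing the outermost modified bonds therefore has an effect that is exponentially small in $\tau$. Finally, undo the modification in the shortened chain, with the same $O(1/\tau)$ error. ∎

*Proof of Theorem 1(b).* By Lemma 4 we may assume that $L$ and $t$ are at most $\epsilon^{-8K}$. Apply Lemma 3 with this exponent. On each side of $I$, remove one of the first $R$ bonds that do not touch $I$, unless the chain ends sooner. Up to $O(\epsilon)$, $\mathcal L_I(t)$ is then the echo in an isolated block of at most $\ell+2R$ sites.

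The block depends on $\phi$, but there are at most $(R+1)^2$ candidates. Lemma 2 applies to each of them, with the same $f_j$. Taking $e$ to be the sum of their errors plus $\epsilon$, we obtain the second formula of (8) in the long chain. Since $\overline{2\sin^2(\Omega t/2)}=1+O(1/JT)$ and $\mathbb Ef_j=F$, Eq. (4) follows. ∎

*Proof of Theorem 2.* For (b), note that $F=O(\epsilon)$ when $U\neq A$ is fixed. Apply (4) to single sites, use the union bound $1-\mathcal L\le\sum_i(1-\mathcal L_{\{i\}})$, and take $\sigma'=\min(\sigma,1/2)/2$.

For (a), fix an integer $m$. The golden mean has bounded continued fraction coefficients, so the angles of $N$ consecutive bonds leave no gap larger than $C/N$. Hence, for every $\phi$, the first $N=O(m/\sqrt\epsilon)$ bonds include $m$ with $|\theta_j|\le\sqrt\epsilon$ modulo $2\pi$. On these bonds $|\Delta_j^+|\le\epsilon$, so $2f_j\ge8/9$. Their mutual distances diverge as $\epsilon\to0$.

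The echo $\mathcal L$ is at most the probability that both sites of each of these bonds are singly occupied. By Lemmas 3 and 4, we can isolate the $m$ bonds in separate blocks of bounded length, with error $O(m\epsilon)$. The errors $e$ of all candidate blocks have total mean $O(N\epsilon^{1/2+\sigma})\to0$. Up to an error of vanishing mean, Lemma 2 gives

$$
\mathcal L(t)\le\prod_{j=1}^m\Big(1-\tfrac89\sin^2\tfrac{\Omega_jt}2\Big)
\le\frac1m\sum_{j=1}^m\Big(1-\tfrac89\sin^2\tfrac{\Omega_jt}2\Big)^m ,
$$

where $j$ now labels the chosen bonds. Since $\Omega_jT\ge\sqrt2$, the window average of the right side is $O(m^{-1/2})$. Let $\epsilon\to0$ and then $m\to\infty$ to get $\mathbb E\overline{\mathcal L}\to0$.

Finally, positivity of the Fejér kernel gives

$$
\sum_mp_m^2\le\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)\mathcal L(t)\,dt\le\frac2T\int_0^T\mathcal L(t)\,dt ,
$$

so $\mathbb E\Delta P^2\to0$ as well. ∎

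*Proof of Theorem 3.* The single-site states are diagonal because the particle number is fixed. Average their distributions over sites and $\phi$, and let $p$ be the resulting probability of $n\ne1$. This distribution has mean one, also when conditioned on $n\neq1$. A distribution on the nonnegative integers with mean one has entropy at most $2\ln2$. By concavity, the average entropy is therefore at most

$$
-p\ln p-(1-p)\ln(1-p)+2p\ln2 .
\tag{10}
$$

The second formula of (8) holds at each time and gives $p=O(\sqrt\epsilon)$ in the stated ranges. This proves the bound on $S(t)$.

For $U>2W$, let $\mathcal D=\sum_i(n_i-1)^2$. Since $\sum_i(n_i-1)=0$, we have $H_0\ge(U/2-W)\mathcal D$. Put $v_j=(n_j-1)^2+(n_{j+1}-1)^2$ and separate the component $n_j=n_{j+1}=1$. Using $\|V_j|1,1\rangle\|=2$ and $|V_j|\le n_j+n_{j+1}$, we get

$$
|\langle V_j\rangle|\le4\langle v_j\rangle^{1/2}+3\langle v_j\rangle .
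$$

Every state with $\langle H\rangle=0$ thus obeys

$$
(U/2-W)\langle\mathcal D\rangle\le4J\sqrt{2L\langle\mathcal D\rangle}+6J\langle\mathcal D\rangle .
$$

For small $\epsilon$ this gives $p\le128J^2/(U-2W-12J)^2$. Inserting it in (10) bounds $S_{\rm th}$.

For $U<2W$, pair sites having $h_i>U/2$ with sites having $h_j<-U/2$. By equidistribution there are $L[\pi^{-1}\arccos(U/2W)+o(1)]$ disjoint pairs. For each pair let $h=h_i-h_j>U$. Independently choose its occupations $(1,1)$, $(0,2)$ and $(2,0)$ with probabilities

$$
\frac12,\qquad\frac{h+U}{4h},\qquad\frac{h-U}{4h},
$$

and leave the other sites singly occupied. This diagonal mixture has $\langle H\rangle=0$ and entropy at least $\ln2$ per pair. The Gibbs state maximizes the entropy at this energy, so subadditivity gives (6). ∎

These results suggest a direct experimental test. The echo $\mathcal L_I$ is read from number-resolved images of a few sites, and by (4) its dip does not fade as the chain grows. For the golden mean, the minimum at $U\simeq1.864W$ is only 7% below the entropy threshold $2W$, which may explain why the two were identified. For $\beta=\sqrt{10}-3$ the minimum moves to $U\simeq0.976W$, while the threshold stays at $2W$.

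Our theorems are asymptotic in $W/J$ and do not certify the moderate values $W\le8J$ simulated in Ref. [6]. Extrapolating (5) to the value $U=2.87J$ used there gives $W\approx2.4J$, near the reported breakdown of the thermal prediction at $W\approx3J$. We also do not claim localization at infinite time in an infinite chain.

In summary, we have obtained the position, depth and line shape of the minimum of the eigenstate distribution fluctuation at strong quasiperiodic potential. The same law governs the subsystem echo in arbitrarily long chains, for times up to any power of $W/J$. The minimum occurs where the interaction matches the largest potential difference between neighboring sites, and the system fails to thermalize on both sides of it.

---

[1] A. Lukin *et al.*, Science **364**, 256 (2019).

[2] S. Karch *et al.*, arXiv:2501.16995.

[3] R. Yao and J. Zakrzewski, arXiv:2002.00381.

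[4] A. Padhan, J. Colbois, F. Alet and N. Laflorencie, arXiv:2510.24704.

[5] S. Sharifan, M. Kiefer-Emmanouilidis and J. Sirker, arXiv:2610.25557.

[6] J. Xu and Y. Li, arXiv:1811.06863.

[7] T. Farrelly, F. G. S. L. Brandão and M. Cramer, arXiv:1610.01337.

[8] Y. Huang, arXiv:2409.08436.

[9] W. Lee, S. Pilatowsky-Cameo and S. Choi, arXiv:2609.26885.

[10] D. S. Borgnia *et al.*, arXiv:2612.43760.

[11] W. De Roeck and F. Huveneers, arXiv:1308.6263.

[12] A. Bols and W. De Roeck, arXiv:1612.04731.

[13] W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462.

[14] B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.

[15] V. Guarrera, L. Fallani, J. E. Lye, C. Fort and M. Inguscio, New J. Phys. **9**, 107 (2007).

[16] E. V. H. Doggen and A. D. Mirlin, arXiv:1901.06971.

[17] S. Sachdev, K. Sengupta and S. M. Girvin, Phys. Rev. B **66**, 075128 (2002).

[18] A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975).

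[19] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton University Press, 2005).

[20] J. Faupin, M. Lemm and I. M. Sigal, arXiv:2109.04103.

[21] T. Kuwahara, T. V. Vu and K. Saito, Nat. Commun. **15**, 2520 (2024).

[22] B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).
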